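\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title[Common factors for deformed Delsarte hypersurfaces]{A Short Proof of the
Common Factor Theorem for Deformed Delsarte Hypersurfaces}
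\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloosterman proved that two monomial deformations of Delsarte hypersurfaces with
the same deformed Fermat cover share a factor of the characteristic polynomial
of Frobenius. We deduce this from a single left exactness property of the top
weight part of cohomology, applied once to the cover and once to the
hypersurface. The argument uses no differential forms and no explicit bases of
cohomology groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bF_q$ be a finite field of characteristic $p$ and let $n\geq 2$. This note
is about pencils of hypersurfaces over $\bF_q$ which have different equations,
but whose zeta functions have a factor in common.

Doran, Kelly, Salerno, Sperber, Voight and Whitcher \cite{DKSSVW} found such a
factor for invertible Calabi--Yau pencils with equal dual weights, by means of
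Dwork cohomology and Picard--Fuchs equations. Miyatani \cite{Miy} had obtained
an overlapping result with Gauss sums. Kloosterman \cite{Klo} removed the
Calabi--Yau condition and enlarged the factor, using the Fermat covers of Shioda
\cite{Shi}. More recent papers, such as \cite{Abd,Dav}, express point counts of
such pencils by hypergeometric sums. We know of no second proof of Kloosterman's
theorem in its full generality, and our aim is to give a shorter one.

To state the theorem, let $A$ be an invertible $(n+1)\times(n+1)$-matrix with
nonnegative integer entries and rows $A_0,\dots,A_n$, such that $p\nmid\det A$.
Choose $d>0$ prime to $p$ such that $B:=dA^{-1}$ is integral, and assume that
$\bw:=B(1,\dots,1)^{\rm T}$ has positive entries. Let $\ba$ be a row vector of
nonnegative integers such that $\ba\bw=d$ and such that $\bb:=\ba B$ has
nonnegative entries. Then $\sum b_i=d$. For $\lambda\in\bF_q$ define
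$X_\lambda\subset\bP(\bw)$ and $Y_\lambda\subset\bP^n$ by the vanishing of
\[
 F:=\sum_{i=0}^n x^{A_i}+\lambda x^{\ba}
 \qquad\text{and}\qquad
 \tilde F:=\sum_{i=0}^n y_i^d+\lambda y^{\bb},
\]
respectively. The substitution $x_j=\prod_i y_i^{B_{ji}}$ defines a rational map
$Y_\lambda\dashrightarrow X_\lambda$. Its Galois group $G$ consists of diagonal
automorphisms of $Y_\lambda$.

Let $(A',\ba')$ be a second such pair, with $\ba A^{-1}$ and $\ba'A'^{-1}$
proportional, and use the same $d$ for both. Then $\bb=\bb'$, so we get a
hypersurface $X'_\lambda$ and a group $G'$ with the same cover $Y_\lambda$. Write
$G.G'$ for the group generated by $G$ and $G'$. As in \cite{Klo}, cohomology
means rigid cohomology.

\begin{Theorem}[{\cite[Theorem~1.2]{Klo}}]\label{thmMain}
Suppose that $Y_\lambda$ is smooth.
\begin{enumerate}
\item The characteristic polynomial of Frobenius on $H^{n-1}(Y_\lambda)^{G.G'}$
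divides those on $H^{n-1}(X_\lambda)$ and on $H^{n-1}(X'_\lambda)$.
\item Suppose in addition that $(1,\dots,1)^{\rm T}$ is an eigenvector of $A$
and of $A'$, and that $X_\lambda$ and $X'_\lambda$ are smooth. Then
\[
 \Big(Z(X_\lambda,T)\prod_{i=0}^{n-1}(1-q^iT)\Big)^{(-1)^n}
 \quad\text{and}\quad
 \Big(Z(X'_\lambda,T)\prod_{i=0}^{n-1}(1-q^iT)\Big)^{(-1)^n}
\]
have a common factor in $\bQ[T]$ whose degree is the number of elements of
\[
 \mathcal K:=\Big\{\bk\in\{1,\dots,d-1\}^{n+1}\colon
 \textstyle\sum k_i\equiv0,\ \bk A\equiv\bk A'\equiv0 \bmod d\Big\}.
\]
This degree is positive if all $a_i$ are positive, and also if all $b_i$ are
positive.
\end{enumerate}
\end{Theorem}

Two points of the formulation need comment. The statement in \cite{Klo} has
$\ba A$ and $\ba'A'$ in the proportionality condition. This is a misprint, as
the paragraph before it shows. Also, the set-up preceding that statement takes
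all $a_i>0$, whereas the statement itself allows $a_i=0$. We allow $a_i=0$
throughout, except in the claim that the degree is positive, which would then
be false (Example~\ref{exCubic}).

The difficulty in the theorem is that $Y_\lambda\dashrightarrow X_\lambda$ need
not be a morphism, and that $X_\lambda$ may be very singular. The proof in
\cite{Klo} passes to the complements of the hypersurfaces and to an auxiliary
cover of $\bP(\bw)$. It lifts to characteristic zero, finds bases of de Rham
cohomology by Griffiths--Dwork reduction, and transfers them by a comparison
theorem. It then combines Poincar\'e duality with an injectivity theorem of Katz
for hypersurfaces in general position.

We replace all these steps by one lemma. Let $P(Z)$ be the part of weight $n-1$
of $H^{n-1}_c(Z)$, and let a star denote the locus where no coordinate vanishes.
The proof is the chain
\begin{equation}\label{eqChain}
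 H^{n-1}_{\prim}(Y_\lambda)^G=P(Y_\lambda^*)^G\cong P(X_\lambda^*)
 \hookrightarrow H^{n-1}(X_\lambda).
\end{equation}
The middle step holds because the cover is \'etale on the torus. Both outer
steps come from Lemma~\ref{lemExact}, which takes a few lines. Its input is the
general upper bound for weights, due to Deligne \cite{WeilII} and, in rigid
cohomology, to Kedlaya \cite{Ked}. This is the one tool that we need in greater
generality than \cite{Klo}, where weights are used only for smooth
hypersurfaces.

The lemma itself is a standard kind of weight argument; compare
\cite[Section~8.2]{HodgeIII}. The use of weights to compare a hypersurface in a
torus with its compactifications goes back to Danilov and Khovanskii \cite{DK}
and Batyrev \cite{Bat}. The cover, the groups and the smoothness of the
coordinate sections of $Y_\lambda$ come from \cite{Shi,Klo}. Our contribution is
the observation that these suffice.

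Section~\ref{secDel} contains the whole proof of Theorem~\ref{thmMain}, and
Section~\ref{secQua} illustrates it for quartic surfaces.
Appendix~\ref{appSing}, which is not needed for the theorem, treats the variant
in \cite{Klo} where $Y_\lambda$ may be singular.

\section{Delsarte hypersurfaces}\label{secDel}

Put $m:=n-1$ and drop $\lambda$ from the notation. A variety is a separated
$\bF_q$-scheme of finite type. We extend the coefficients of rigid cohomology to
$\overline{\bQ}_p\cong\mathbf C$, so that automorphisms defined over finite
extensions of $\bF_q$ also act. For projective varieties we have $H^i_c=H^i$. An
eigenvalue of Frobenius has \emph{weight} $i$ if its absolute value is
$q^{i/2}$. We use the following general facts. They also hold in $\ell$-adic
cohomology, and therefore so does Theorem~\ref{thmMain}.

\begin{enumerate}
\item[(F1)] For $D\subset Z$ closed there is an exact sequence
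\[
 H^{i-1}_c(D)\to H^i_c(Z\setminus D)\to H^i_c(Z)\to H^i_c(D),
\]
compatible with Frobenius and with proper pullback \cite{Ber,LS}.
\item[(F2)] The weights on $H^i_c(Z)$ are at most $i$. They equal $i$ if $Z$ is
smooth and projective \cite[Theorem~5.3.2]{Ked}.
\item[(F3)] If $Z'\to Z$ is a torsor under a finite \'etale group scheme $G$,
then pullback is an isomorphism $H^i_c(Z)\to H^i_c(Z')^G$; see
\cite[Section~2.1]{Ked} or \cite[Proposition~2.1]{Err}.
\item[(F4)] The class $h$ of an ample line bundle on a projective variety $Z$
satisfies $\Frob h=qh$ and $h^j\neq0$ for $j\leq\dim Z$. On smooth projective
varieties we have a Weil cohomology theory; in particular the projection formula
and the Lefschetz trace formula hold. If $Z$ is a smooth hypersurface in a
projective space, then its cohomology outside the middle degree is spanned by
powers of $h$ \cite{KM,Pet}.
\end{enumerate}

\begin{Definition}
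For a variety $Z$, let $P(Z)\subset H^m_c(Z)$ be the sum of the generalised
eigenspaces of Frobenius of weight $m$. For projective $Z$ with a chosen ample
class $h$, let $L_Z\subset H^m(Z)$ be the span of $h^{m/2}$ if $m$ is even, and
zero if $m$ is odd.
\end{Definition}

For a smooth hypersurface $Z\subset\bP^n$ we have
$H^m(Z)=H^m_{\prim}(Z)\oplus L_Z$, where $H^m_{\prim}(Z)$ is the orthogonal
complement of $L_Z$ under the cup product.

\begin{Lemma}\label{lemExact}
Let $Z_0,\dots,Z_r$ be closed subvarieties of a variety $Z$, and let $Z^\circ$
be the complement of their union. Then the sequence
\[
 0\to P(Z^\circ)\to P(Z)\to\bigoplus_{i=0}^r P(Z_i)
\]
is exact.
\end{Lemma}

\begin{proof}
Taking the part of weight $m$ preserves exactness, and by (F2) it kills
$H^{m-1}_c(Z_0)$. So the case $r=0$ follows from (F1).

For $r>0$ put $U:=Z\setminus Z_r$. By the case $r=0$, the space $P(U)$ is the
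kernel of $P(Z)\to P(Z_r)$, and each map $P(U\cap Z_i)\to P(Z_i)$ is injective.
Hence an element of $P(U)$ vanishes on $Z_i$ if and only if it vanishes on
$U\cap Z_i$. Now apply induction to $U$ and its closed subvarieties $U\cap Z_i$
with $i<r$.
\end{proof}

Next we describe Shioda's cover. The tori $\bT\subset\bP^n$ and
$\bT_\bw\subset\bP(\bw)$, on which no coordinate vanishes, have character
lattices
\[
 M:=\{\bk\in\bZ^{n+1}\colon\textstyle\sum k_i=0\},\qquad
 M_\bw:=\{\br\in\bZ^{n+1}\colon\br\bw=0\}.
\]
Define $\varphi\colon\bT\to\bT_\bw$ by $\varphi^*x^{\br}=y^{\br B}$, and put
$G:=\ker\varphi$, $Y^*:=Y\cap\bT$ and $X^*:=X\cap\bT_\bw$.

\begin{Lemma}\label{lemCover}
The group $G$ is finite \'etale and killed by $d$. It preserves $Y$, and
$Y^*\to X^*$ is a $G$-torsor. A character $y^{\bk}$ of $\bT$ is trivial on $G$
if and only if $\bk A\equiv0\bmod d$.
\end{Lemma}

\begin{proof}
For $\bk\in M$, the unique solution of $\br B=\bk$ is $\br=\bk A/d$, and it
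satisfies $\br\bw=0$. So $\bk\in M_\bw B$ if and only if $\bk A\equiv0\bmod d$.
In particular $dM\subset M_\bw B$, so $\varphi$ is an isogeny whose kernel is
killed by $d$. It is \'etale because $p\nmid d$. From $AB=dI$ and $\ba B=\bb$ we
get $\varphi^*(F/x^{A_0})=\tilde F/y_0^d$. Hence $G$ preserves $Y$, and
$Y^*=\varphi^{-1}(X^*)$.
\end{proof}

For $g\in G.G'$ we have $\Frob\circ\, g=g^q\circ\Frob$ on $Y$. Therefore the
subspaces of $G$-invariants and of $G.G'$-invariants are stable under Frobenius.
Moreover $g$ commutes with a power of Frobenius, so it preserves weights.

\begin{Lemma}\label{lemPrim}
If $Y$ is smooth, then extension by zero identifies $P(Y^*)$ with
$H^m_{\prim}(Y)$.
\end{Lemma}

\begin{proof}
Each $D_i:=Y\cap\{y_i=0\}$ is a smooth hypersurface of dimension $m-1$. This is
clear if $d=1$, or if $b_i>0$, when $D_i$ is a Fermat hypersurface. In the
remaining case $\partial\tilde F/\partial y_i=dy_i^{d-1}$ vanishes on $D_i$, so
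a singular point of $D_i$ would be a singular point of $Y$.

By (F2) we have $P(Y)=H^m(Y)$. By Lemma~\ref{lemExact} it is therefore enough to
show that each map $H^m(Y)\to H^m(D_i)$ has kernel $H^m_{\prim}(Y)$. By (F4) the
target is $L_{D_i}$. If $m$ is odd, this is zero and we are done. If $m$ is
even, then $\alpha\in H^m(Y)$ restricts to $c\,h^{m/2}$ for some scalar $c$, and
\[
 cd=\int_{D_i}\alpha\, h^{m/2-1}=\int_Y\alpha\, h^{m/2}.
\]
So $c=0$ exactly when $\alpha$ is primitive.
\end{proof}

\begin{Proposition}\label{prpEmbed}
If $Y$ is smooth, then there is a Frobenius-equivariant injection
$H^m(Y)^G\hookrightarrow H^m(X)$.
\end{Proposition}

\begin{proof}
Lemmas~\ref{lemPrim} and~\ref{lemCover}, together with (F3), give
\[
 H^m_{\prim}(Y)^G=P(Y^*)^G\cong P(X^*).
\]
Lemma~\ref{lemExact}, applied to the subvarieties $E_j:=X\cap\{x_j=0\}$, embeds
$P(X^*)$ into $H^m(X)$. This is \eqref{eqChain}, and it finishes the proof for
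odd $m$.

For even $m$ it remains to send $L_Y$ to $L_X$. Frobenius acts on both lines by
$q^{m/2}$. The classes in $P(X^*)$ vanish on $E_0$, while $h^{m/2}$ does not, by
(F4) and because $\dim E_0\geq m-1\geq m/2$. So $P(X^*)\cap L_X=0$, and
$H^m(Y)^G=H^m_{\prim}(Y)^G\oplus L_Y$ embeds into $H^m(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(1)]
The space $H^m(Y)^{G.G'}$ is a Frobenius-stable subspace of both $H^m(Y)^G$ and
$H^m(Y)^{G'}$. Apply Proposition~\ref{prpEmbed} to $X$ and to $X'$.
\end{proof}

For the second part we need the degree of the polynomial
\[
 R(T):=\det\big(1-T\Frob\mid H^m_{\prim}(Y)^{G.G'}\big).
\]
We find it by the classical count of characters on a Fermat hypersurface, which
is also how the examples in \cite[Section~3]{Klo} are computed.

\begin{Lemma}\label{lemDegree}
If $Y$ is smooth, then $R\in\bQ[T]$ and $\deg R=\#\mathcal K$.
\end{Lemma}

\begin{proof}
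Let $g\in G.G'$ and $r\geq0$. By (F4), the trace of $\Frob^r\circ\, g$ on
$H^m_{\prim}(Y)$ equals $(-1)^m\big(N-\sum_{i=0}^m q^{ri}\big)$, where $N$ is
the intersection number of the graph of $\Frob^r\circ\, g$ with the diagonal.
Averaging over $g$ shows that all powers of Frobenius have rational trace on the
invariants. Hence $R\in\bQ[T]$.

Now take $r=0$. The equation of $Y$ and the automorphism $g$ make sense over
$\bZ[1/d,\zeta_d][\lambda]$, with $\lambda$ a variable. The smooth members form
a family over a connected base, in which the intersection number $N$ is
constant. So the dimension of the invariants can be computed on the complex
Fermat hypersurface. Its primitive cohomology is the sum of the characters
$\bk\in(\bZ/d\bZ)^{n+1}$ with $\sum k_i=0$ and all $k_i\neq0$, each occurring
once \cite[Proposition~7.4]{DelFer}. By Lemma~\ref{lemCover}, those trivial on
$G$ and $G'$ are the elements of $\mathcal K$.
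\end{proof}

\begin{Lemma}\label{lemPos}
If $X$ is a smooth hypersurface in $\bP^n$ and all $a_j$ are positive, then all
$b_i$ are positive.
\end{Lemma}

\begin{proof}
Let $e=\sum a_j\geq3$ be the degree of $X$. Suppose that $b_i=0$, and let $\bv$
be the $i$-th column of $B$. Then $\ba\bv=0$, and $\br\bv\geq0$ for every
monomial $x^{\br}$ of $F$. Since $\bv\neq0$, its smallest entry $v_j$ is
negative. The $j$-th coordinate point is not a singular point of $X$, so $F$
contains a monomial $x_j^{e-1}x_k$, possibly with $k=j$. Therefore
\[
 0=\ba\bv=ev_j+\sum_l a_l(v_l-v_j)\geq ev_j+(v_k-v_j)\geq0.
\]
Equality forces $v_l=v_j<0$ for all $l\neq k$. Then every monomial of $F$
involves $x_k$. So $x_k$ divides $F$, which contradicts the smoothness of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(2)]
The eigenvector condition makes $X$ and $X'$ hypersurfaces in $\bP^n$. By (F4),
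the two displayed polynomials are $\det(1-T\Frob)$ on $H^m_{\prim}(X)$ and on
$H^m_{\prim}(X')$. Cancelling the contribution of $L_Y$, $L_X$ and $L_{X'}$ in
part~(1) shows that $R$ divides both. Lemma~\ref{lemDegree} gives its
rationality and its degree. If all $b_i$ are positive, then $\bb\in\mathcal K$,
because $\sum b_i=d$, $\bb A=d\ba$ and $\bb A'=d\ba'$. By Lemma~\ref{lemPos},
this covers the case where all $a_i$ are positive.
\end{proof}

\begin{Example}\label{exCubic}
Some positivity assumption is needed for the last assertion. Take $q=5$,
$\lambda=0$, $\ba=\ba'=(3,0,0)$ and the smooth cubics
\[
 x_0^3+x_1^3+x_2^3=0,\qquad x_0^3+x_1^2x_2+x_2^2x_0=0.
\]
Their common cover is the smooth Fermat curve of degree $12$, with
$\bb=(12,0,0)$. The cubics have $6$ and $4$ rational points. So the numerators
of their zeta functions are $1+5T^2$ and $1-2T+5T^2$, which are coprime.
\end{Example}

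\section{Case of quartic surfaces}\label{secQua}

For ten pencils of quartics, \cite[Section~3]{Klo} exhibits curves in the
coordinate planes which account for the part of $H^2(X)$ that does not come from
$Y$. Lemma~\ref{lemExact} explains this uniformly.

\begin{Corollary}
Let $n=3$, and suppose that $X\subset\bP^3$ and $Y$ are smooth. Then
\eqref{eqChain} identifies $H^2_{\prim}(Y)^G$ with the orthogonal complement in
$H^2(X)$ of the geometric irreducible components of the curves
$E_j=X\cap\{x_j=0\}$.
\end{Corollary}

\begin{proof}
We have $P(X)=H^2(X)$. By Lemma~\ref{lemExact}, the image consists of the
classes which vanish in every $H^2(E_j)$. These are the classes of degree zero
on every component.
\end{proof}

\begin{Example}
Deform $x_0^4+x_1^4+x_2^4+x_3^4$ and $x_0^4+x_1^4+x_2^3x_3+x_2x_3^3$ by
$\lambda x_0x_1x_2x_3$, and take $d=8$. Then $\mathcal K$ consists of the
vectors $2(s,t,u,u)$ with $s,t,u\in\{1,2,3\}$ and $4\mid s+t+2u$. There are
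seven of these, so we recover the common factor of degree $7$ noted in
\cite{Klo}.
\end{Example}

\appendix

\section{Singular covers}\label{appSing}

Let $U:=\bP(\bw)\setminus X$ and $V:=\bP^n\setminus Y$, and let $U^*$ and $V^*$
be their intersections with the tori. In \cite[Theorem~2.18]{Klo} the smoothness
of $Y$ is replaced by the hypothesis of the next proposition. For completeness
we prove the quotient and divisibility statements of that theorem. Its
rationality statement is quoted there from \cite{Err}, and we do not reprove it
for singular $Y$. The morphism $\rho$ below is a geometric form of the
observation in \cite[Proposition~2.15]{Klo} that multiplication by $A$ preserves
positivity of exponents.

\begin{Proposition}
Let $\lambda\in\bF_q$ be such that $H^n(V)\to H^n(V^*)$ is injective. Then
$H^n_c(V)^{G.G'}$ is a Frobenius-equivariant quotient of $H^n_c(U)$, and the
conclusion of Theorem~\ref{thmMain}(1) holds.
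\end{Proposition}

\begin{proof}
Let $S\subset\mathbf A^{n+1}$ be given by $F(z_0^d,\dots,z_n^d)=1$. It is smooth
by Euler's relation, since $p\nmid d$. Define $\pi\colon S\to U$ by $x_j=z_j^d$
and $\rho\colon S\to V$ by $y_i=z^{A_i}$. The map $\pi$ is finite, since
$z_j^{d^2}=\pi^*(x_j^d/F^{w_j})$. The map $\rho$ is a morphism, since $A$ has
nonnegative entries and $\tilde F(y)=F(x)=1$ on $S$. The preimages of $U^*$ and
$V^*$ are both the locus $S^*$ where no $z_j$ vanishes. On $S^*$ we have
$\pi=\varphi\circ\rho$. The map $S^*\to V^*$ is finite \'etale, of degree
$\delta=d\,|\det A|$.

Let $\rho_*\colon H^n_c(S)\to H^n_c(V)$ be the Poincar\'e dual of pullback, and
write $j_!$ for extension by zero. For $\alpha\in H^n_c(U^*)$ we get
\[
 \rho_*\pi^*j_!\alpha=j_!\rho_*\rho^*\varphi^*\alpha
 =\delta\, j_!\varphi^*\alpha .
\]
By (F3), the classes $\varphi^*\alpha$ fill $H^n_c(V^*)^G$. By the dual of the
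hypothesis, $j_!$ maps this space onto $H^n_c(V)^G$. So $\rho_*\pi^*$, followed
by averaging over $G.G'$, is the required surjection.

Finally, the cohomology of a weighted projective space is spanned by the powers
of $h$. Hence (F1) and (F4) give $H^n_c(U)\cong H^m(X)/L_X$ and
$H^n_c(V)\cong H^m(Y)/L_Y$. The divisibility follows for $X$, and by symmetry
for $X'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Err} R.~Kloosterman, Group actions on rigid cohomology with compact
support, erratum to ``The zeta function of monomial deformations of Fermat
hypersurfaces'', available from its author's web page.
\end{thebibliography}

\end{document}
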